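\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tc}{\tilde c}
\newcommand{\tw}{\tilde\omega}

\title{Stability of modulated amplitude waves of the\\
complex Ginzburg--Landau equation\\ in the Korteweg--de Vries limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf 2020 MR Subject Classification}: 35Q56, 35B35, 35B10, 35Q53.
\end{center}

\begin{abstract}
Modulated amplitude waves are quasi-periodic solutions of the cubic complex
Ginzburg--Landau equation that have long been observed numerically past the
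Eckhaus instability of plane waves. We prove that stable ones exist on the
whole line. Near the Eckhaus boundary we construct a two-parameter family of
such waves, whose local wave number is close to a cnoidal wave of the
Korteweg--de Vries equation. We show that, in this limit, the family contains
stable members if and only if an explicit rational function
$\sigma(\alpha,\beta)$ of the dispersion coefficients is less than $5/12$.
Stability holds both spectrally and nonlinearly, with respect to localized
perturbations. The proof adapts the singular perturbation analysis of Johnson,
Noble, Rodrigues and Zumbrun for the KdV/Kuramoto--Sivashinsky equation, in
which the spectrum at the origin is controlled by a subcharacteristic
condition. All stability conditions are reduced to the sign of one cubic
polynomial, which is determined without computer assistance.
\end{abstract}

\tableofcontents

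\section{Introduction}

The subject of this paper is the complex Ginzburg--Landau equation
\begin{equation}\label{cgl}
\partial_tA=gA+(1+i\alpha)\partial_x^2A-(1+i\beta)|A|^2A,\qquad x\in\R,\ t>0,
\end{equation}
the generic amplitude equation at an oscillatory instability of an extended
system \cite{AK}. Here $\alpha,\beta\in\R$, and $g>0$ can be given any value by
scaling. Its simplest solutions are the plane waves
\[
\sqrt{g-q^2}\,e^{i(qx-\omega(q)t)},\qquad \omega(q)=\beta g+(\alpha-\beta)q^2 .
\]
We set
\[
\chi=1+\alpha\beta,\qquad \gamma=\alpha-\beta,\qquad
J=\chi^2+\gamma^2-4\beta\chi\gamma .
\]
When $\chi>0$, we also set $\kappa=\big(\chi/(2+2\beta^2)\big)^{1/2}$ and
normalize $g=1+\kappa^2$. Plane waves then undergo the Eckhaus (sideband)
instability as $q$ increases through $\kappa$. We assume throughout that this
instability is dispersive and is the first one to occur:
\begin{itemize}
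\item[(A)] $\gamma\ne0$, $\chi>0$, $J>0$, and in the linearization about the
plane wave $q=\kappa$ all Fourier modes with nonzero wave number are strictly
damped.
\end{itemize}
This holds in an explicit region found by van Harten \cite{vH}, which contains
the sets $\{-1<\alpha\beta<\beta^2\}$ and $\{\beta=0\neq\alpha\}$; see
\cite[\S3]{HRS}. Replacing $A(x,t)$ by $\bar A(-x,t)$ if necessary, we take
$\gamma>0$.

To describe what lies past the instability, write
$A=\exp(Z(x-ct,t)-i\Omega t)$ with $Z=\rho+i\theta$, so that
\begin{equation}\label{Zeq}
Z_t=cZ_x+(1+i\alpha)(Z_{xx}+Z_x^2)+g+i\Omega-(1+i\beta)e^{2\rho}.
\end{equation}
A \emph{modulated amplitude wave} (MAW) is a steady state of \eqref{Zeq} for
which $\rho$ and $q=\theta'$ are periodic and $q$ is not constant. Let $\cL$ be
the linearization of \eqref{Zeq} about a MAW, acting on perturbations
$(r,w)\in L^2(\R;\C^2)$ of $(\rho,\theta)$. Let $\cL_\xi$ be its Bloch
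operators, with $\xi$ in the Brillouin zone. By gauge and translation
invariance, $(0,1)$ and $(\rho',q)$ lie in $\ker\cL_0$. We call the wave
\emph{diffusively spectrally stable} if:
\begin{itemize}
\item[(D1)] $\operatorname{spec}\cL\subset\{\Re\lambda<0\}\cup\{0\}$.
\item[(D2)] $\operatorname{spec}\cL_\xi\subset\{\Re\lambda\le-\vartheta\xi^2\}$
for some $\vartheta>0$ and all $\xi$.
\item[(D3)] The eigenvalue $0$ of $\cL_0$ has algebraic multiplicity two.
\item[(H)] The two eigenvalues of $\cL_\xi$ that emerge from $0$ have the form
$ia_j\xi+O(\xi^2)$ with $a_1\ne a_2$ real.
\end{itemize}

The question of stability of MAWs goes back more than thirty years. For the real
equation the quasi-periodic states are unstable, as shown by Bridges and
Rowlands \cite{BR} and by Doelman, Gardner and Jones \cite{DGJ}. For complex
coefficients, Janiaud et al.\ \cite{J+} found, by experiment and formal
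expansion, that the Eckhaus instability can be supercritical and saturate in
modulated waves. Brusch et al.\ \cite{B+,BTB} computed these waves and their
spectra by numerical continuation, and related them to the transition from phase
chaos to defect chaos. Near the Eckhaus boundary the local wave number formally
obeys a Korteweg--de Vries (KdV) equation with small linear and nonlinear
dissipative corrections. Periodic waves of such perturbed KdV equations were
studied formally and numerically by Bar and Nepomnyashchy \cite{BN}; see
\cite{AK} for a review.

Rigorous results are more limited. Supercriticality of a Hopf bifurcation gives
stability on a circle containing one period, but says nothing on the line. Haas,
de Rijk and Schneider \cite{HRS} justified the KdV approximation on the KdV time
scale, on which the dissipative corrections are not yet felt. Recent stability
results at the Eckhaus boundary, such as \cite{Bu}, concern the plane waves
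themselves. To our knowledge, no MAW of \eqref{cgl} has been proved stable on
the line, for any value of $(\alpha,\beta)$.

To state our results, for $m>0$ let
\[
Q(z)=4z(1-z)(z+m),\qquad
z(X)=\operatorname{cn}^2\!\big(\sqrt{1+m}\,X,\,(1+m)^{-1/2}\big).
\]
Thus $z$ is even, $z(0)=1$, $z'^2=Q(z)$ and $z''=\frac12Q'(z)$. We write $L$ for
its period and $\av{\cdot}$ for the average over a period, and we put
$M=\av z$. Finally, let
\begin{equation}\label{sigma}
\sigma=\sigma(\alpha,\beta)=\frac{2(1+\alpha\beta)(3+\alpha\beta+2\beta^2)}{J}>0 .
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(A)}. For each $m>0$ and all sufficiently small $\eps>0$, equation
\eqref{cgl} has a MAW $A_{m,\eps}$ of period $\eps^{-1}L(1+O(\eps^2))$ such
that, over one period,
\[
q(x)=\bar q+12\kappa\eps^2\big(z(\eps x)-M\big)+O(\eps^3).
\]
Here $\bar q=\kappa+O(\eps^2)$ is the mean wave number.
\begin{itemize}
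\item[(i)] If $\sigma<5/12$, there is a nonempty open set of values of $m$ for
each of which $A_{m,\eps}$ is diffusively spectrally stable, and has
$\bar q>\kappa$, for all sufficiently small $\eps$.
\item[(ii)] If $\sigma\ge5/12$, then for every $m>0$ and all sufficiently small
$\eps$ the operator $\cL$ has spectrum in $\{\Re\lambda>0\}$.
\end{itemize}
\end{theorem}

In case (i), the plane wave with the same mean wave number is unstable. This
case occurs on a one-sided neighborhood of the entire Benjamin--Feir--Newell
curve $1+\alpha\beta=0$. On the axis $\beta=0$ it occurs exactly when
$\alpha^2>67/5$.

\begin{theorem}\label{nonlin}
Let $A_*=\exp(Z(x-ct)-i\Omega t)$ be a diffusively spectrally stable MAW, for
instance one of those in Theorem \ref{main}{\rm(i)}. If
$A(\cdot,0)=A_*(\cdot,0)e^{V_0}$ with $E_*=\|V_0\|_{L^1\cap H^3}$ sufficiently
small, then the solution $A$ is global and
\[
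\|A(t)-A_*(t)\|_{L^\infty}\le CE_*(1+t)^{-1/2}.
\]
Moreover, there are real functions $\psi,\phi$ and a complex function $v$ such
that
\begin{gather*}
A(x+ct+\psi(x,t),t)=\exp\big(Z(x)-i\Omega t+i\phi(x,t)+v(x,t)\big),\\
\|v(t)\|_{H^2}+\|\nabla_{x,t}(\psi,\phi)(t)\|_{H^3}\le CE_*(1+t)^{-3/4}.
\end{gather*}
\end{theorem}

Our strategy comes from the work of Johnson, Noble, Rodrigues and Zumbrun
\cite{JNRZ} on the KdV/Kuramoto--Sivashinsky equation. One excludes high
frequencies by energy estimates, and treats bounded frequencies by perturbing
the explicit KdV eigenfunctions. The remaining difficulty is a triple root at
the origin, where the perturbation expansion is not uniform. The key observation
of \cite{JNRZ}, anticipated at the level of modulation equations in \cite{NR},
is that a subcharacteristic condition prevents these three roots from crossing
the imaginary axis. In \cite{JNRZ} the final sign conditions are checked
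numerically. They were later verified in interval arithmetic by Barker
\cite{Ba}, and the method was applied to the St.\ Venant equations in
\cite{BJNRZ}.

Those results do not apply to \eqref{cgl}. Its reduced equation contains a
nonlinear dissipation, of relative strength $\sigma$, at the same order as the
Kuramoto--Sivashinsky terms, and this term can destroy stability altogether. We
therefore need three further ingredients. The first is a reduction of the
spectral problem to a scalar equation, valid on a neighborhood of $\lambda=0$
that does not shrink with $\eps$. The second is a proof that the nonzero KdV
Bloch eigenvalues are simple. The third is a closed formula for their
first-order corrections, whose sign can be analyzed for every $\sigma$.

\subsection{Discussion and open problems}

Theorem \ref{main} is a statement about the KdV limit, with $m$ fixed as
$\eps\to0$. It does not cover the regimes where $m\to0$ or $m\to\infty$ together
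with $\eps$, and part (ii) does not exclude stable MAWs of large amplitude. The
region $1+\alpha\beta<0$ also remains open, since dispersion does not dominate
there. The value $5/12$ is the one at which the formal amplitude selection for a
solitary wave of the perturbed KdV equation degenerates. We recall it in that
role from the physics literature on the equation of \cite{BN}, and claim no
priority for the number itself. What we prove is that it is the exact threshold
for the existence of stable waves in the family $A_{m,\eps}$.

\medskip
{\bf Plan of the paper.} Section \ref{s2} contains the reduction and the
construction of the waves. Section \ref{s3} locates the spectrum away from the
origin. Section \ref{s4} treats the origin, checks the sign conditions, and
completes the proof of Theorem \ref{main}. Theorem \ref{nonlin} is proved in
Section \ref{s5}. Constants $C,\vartheta>0$ may change from line to line and may
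depend on $(\alpha,\beta,m)$. Except in Section \ref{s5} and in (D2), they do
not depend on $\eps$.

\section{Expansion of modulated amplitude waves in the KdV limit}\label{s2}

\subsection{Reduction to scalar equations}

Steady states of \eqref{Zeq} solve an autonomous ODE for
$\mathbf U=(\rho,\rho',q)\in\R^3$. Put
\[
q=\kappa+u,\qquad c=2\gamma\kappa+\tc,\qquad \Omega=\omega(\kappa)-c\kappa+\tw .
\]
The equilibria of this ODE are the plane waves with $\gamma u^2-\tc u=\tw$. With
$n=e^{2\rho}$, the eigenvalue problem for $\cL$ is
\begin{equation}\label{evp}
(\mathcal H+2n)r+\mathcal Cw=0,\qquad \mathcal Hw=(\mathcal C-2\beta n)r,
\end{equation}
where
\[
\mathcal H=\lambda-\partial_x^2-(c+2\rho'-2\alpha q)\partial_x,\qquad
\mathcal C=\alpha\partial_x^2+2(\alpha\rho'+q)\partial_x .
\]
At a plane wave we have $n=g-q^2$. Replacing $\partial_x$ by $\mu$ and setting
$\ell=\lambda+(2\gamma u-\tc)\mu$, the determinant of \eqref{evp} becomes
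\begin{equation}\label{Delta}
\begin{aligned}
\Delta={}&2n\ell+\ell^2+4\beta q\ell\mu-2\ell\mu^2
+\big(4(1+\beta^2)+2\chi\big)(q^2-\kappa^2)\mu^2\\
&+4\gamma q\mu^3+(1+\alpha^2)\mu^4 .
\end{aligned}
\end{equation}
We introduce the positive constants
\[
b=2\gamma\kappa,\qquad
d=\frac{1+\alpha^2}2-4\beta\gamma\kappa^2=\frac{J}{2(1+\beta^2)},\qquad
h=2\kappa\big(2(1+\beta^2)+\chi\big),
\]
and note that $\sigma=\kappa h/d$. We also abbreviate
$p=hu-\frac db(2\gamma u-\tc)$.

\begin{lemma}\label{reduce}
There are $C^{10}$ functions $F(u,u',\tc,\tw)$ and $P_j(u,u',\tc,\tw,\lambda)$,
$j=0,1,2$, defined near the origin, and a number $\lambda_0>0$, with the
following properties. For small $(\tc,\tw)$, each small nonconstant periodic
solution of $u''=F$ gives a MAW with $q=\kappa+u$. Along this wave and for
$|\lambda|\le\lambda_0$, the $P_j$ are holomorphic in $\lambda$ and real for
real $\lambda$. In this disc the Bloch eigenvalues of $\cL$ coincide, with
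multiplicity, with the zeros of the periodic Evans function of
\begin{equation}\label{scalar}
bw'''+P_2w''+P_1w'+P_0w=0 .
\end{equation}
If $u,\tc=O(\eps^2)$, $u'=O(\eps^3)$ and $\tw=O(\eps^4)$, then
\begin{equation}\label{Fexp}
bF=\tw+\tc u-\gamma u^2-pu'+O(\eps^6),
\end{equation}
and, along the wave and for some constant $e$,
\begin{equation}\label{Pexp}
\begin{aligned}
P_0&=\lambda\big(1+O(\eps^2+|\lambda|)\big),\qquad P_2=p+O(\eps^3+|\lambda|),\\
P_1&=2\gamma u-\tc-\tfrac db\lambda+eu'+O(\eps^4+\eps^2|\lambda|+|\lambda|^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} At the base point $u=\tc=\tw=\lambda=0$ we have
$\Delta=\mu^3(2b+(1+\alpha^2)\mu)$. Hence \eqref{evp}, written as a first-order
system for $(w,w',r,r')$, has there a nilpotent $3\times3$ block $N_0$ and a
simple eigenvalue $\mu_f=-2b/(1+\alpha^2)<0$. Solutions in the nilpotent block
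are polynomials of degree at most two. If $w$ is constant for such a solution,
then $(\mathcal H+2)r=0$, so $r=0$. Therefore $(w,w',w'')$ are coordinates on
this block. For the same reason, $(u,u')$ are coordinates on the two-dimensional
center subspace of the profile ODE. The center manifold theorem with parameters
\cite{Va} expresses $\mathbf U$ as a function of $(u,u',\tc,\tw)$, of any
prescribed finite smoothness, and yields the reduced equation $u''=F$.

\emph{Step 2: the spectral problem.} Use fixed real coordinates
$(W_s,W_f)\in\C^3\times\C$ adapted to the splitting above, and let $A_{ij}$ be
the blocks of the coefficient matrix. A graph $W_f=\Phi W_s$ is invariant if
\[
\Phi'=A_{fs}+A_{ff}\Phi-\Phi A_{ss}-\Phi A_{sf}\Phi .
\]
The linear part $\Phi\mapsto\Phi(\mu_f-N_0)$ is hyperbolic. We couple this
equation to $u''=F$, with parameters $(\tc,\tw,\Re\lambda,\Im\lambda)$. A second
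use of the center manifold theorem gives $\Phi$ as a smooth function of
$(u,u',\tc,\tw,\lambda)$. Along a small periodic or constant profile, $\Phi$ is
a small bounded solution of the Riccati equation. Such a solution is unique and
is obtained by contraction, so it is holomorphic in $\lambda$ and real for real
$\lambda$.

The quantity $W_f-\Phi W_s$ solves a scalar linear equation whose coefficient is
close to $\mu_f$. It follows that all bounded solutions lie on the graph. It
also follows that the Evans function of \eqref{evp} is a nonvanishing multiple
of that of the flow on the graph. In the coordinates $(w,w',w'')$ this flow has
the form \eqref{scalar}. The zeros of the periodic Evans function are the Bloch
eigenvalues, counted with algebraic multiplicity \cite{Ga}.

\emph{Step 3: the coefficients.} Plane waves correspond to $u'=0$ and
$\tw=\gamma u^2-\tc u$. There the symbol of \eqref{scalar} is the factor of
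$\Delta$ that carries the three small roots:
\[
\tfrac12\Delta=\Big(f_0+\frac{1+\alpha^2}{2b}\mu\Big)(b\mu^3+P_2\mu^2+P_1\mu+P_0),
\]
with $f_0=1$ at the base point. Compare the coefficients of $\mu^0,\mu^1,\mu^2$
with \eqref{Delta}, and use $(1+\alpha^2)/(2b)-2\beta\kappa=d/b$. To first order
in $(u,\tc,\lambda)$ this gives
\[
P_0=\lambda,\qquad P_1=2\gamma u-\tc-\tfrac db\lambda,\qquad P_2=p+O(\lambda).
\]
These identities determine the first derivatives of the $P_j$ at the origin with
respect to $u$, $\tc$ and $\lambda$. Also, $P_0=0$ at $\lambda=0$ along every
small periodic profile, because $(r,w)=(0,1)$ is a bounded solution. Taylor's
formula now gives \eqref{Pexp}.

At a plane wave, the eigenvalues of the linearization of $u''=F$ are the two
small roots of $\Delta/\mu$ at $\lambda=0$. Thus $bF_u=-P_1$ and $bF_{u'}=-P_2$
there. Since $F(u,0,\tc,\tw)$ vanishes on the hypersurface
$\tw=\gamma u^2-\tc u$, it equals $f_1\cdot(\tw+\tc u-\gamma u^2)$ for a smooth
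function $f_1$. The identity for $F_u$ gives $f_1(0)=1/b$. The identity for
$F_{u'}$ gives $bF_{u'}(u,0,\tc,\tw)=-p+O(\eps^4)$. This proves \eqref{Fexp}.
\end{proof}

\subsection{The waves and their spectral problem}

Fix $m>0$ and set
\[
\nu=1-\sigma,\qquad \delta=\frac db\,\eps,\qquad D=1-m,\qquad
S=\av{z'^2},\qquad z_*=\frac{\av{zz'^2}}{S}.
\]
With a free parameter $\tau$, we choose
\begin{equation}\label{scal}
\begin{gathered}
\tc=\frac{2\gamma d}{h}\eps^2(12\tau-4\nu D),\qquad
\tw=16\gamma\kappa^2\eps^4(1+m+m^2)-\frac{\tc^2}{4\gamma},\\
u=\frac{\tc}{2\gamma}+\kappa\eps^2\big(12U(\eps x)-4D\big).
\end{gathered}
\end{equation}
Then $2\gamma u-\tc=-\frac12b\eps^2Q''(U)$ and $p=12d\eps^2(\tau-\nu U)$. By
\eqref{Fexp}, the profile equation becomes
\begin{equation}\label{prof}
U''=\tfrac12Q'(U)-12\delta(\tau-\nu U)U'+O(\delta^2).
\end{equation}
The right side is of class $C^6$ in $(U,U',\tau,\delta)$, up to and including
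$\delta=0$.

\begin{proposition}\label{exist}
For small $\delta>0$ there is $\tau=\nu z_*+O(\delta)$ such that the solution of
\eqref{prof} with $U(0)=1$, $U'(0)=0$ is periodic. Its period is
$L_\delta=L+O(\delta^2)$. On bounded intervals $U=z+\delta z_1+O(\delta^2)$ in
$C^1$, where $z_1$ is odd and $L$-periodic. The mean wave number of the
resulting MAW $A_{m,\eps}$ is
\begin{equation}\label{qbar}
\bar q=\kappa+\frac{\kappa\eps^2}{\sigma}\big(12\nu(z_*-M)+12M-4D\big)+O(\eps^3).
\end{equation}
\end{proposition}

\begin{proof}
Over one revolution, $U'^2-Q(U)$ changes by
$-24\delta\big(LS(\tau-\nu z_*)+O(\delta)\big)$. Dividing by $\delta$ and
applying the implicit function theorem gives $\tau$. The first variation solves
\[
z_1''=\tfrac12Q''(z)z_1-12\nu(z_*-z)z',\qquad z_1(0)=z_1'(0)=0,
\]
so it is odd. Write $L_\delta=L+\delta L_1+O(\delta^2)$. Differentiating the
periodicity condition in $\delta$ gives $z_1(X+L)-z_1(X)=-L_1z'(X)$. Now
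differentiate in $X$ at $X=-L/2$. Since $z_1'$ is even and $z''(-L/2)=2m\ne0$,
we get $L_1=0$. Formula \eqref{qbar} follows by averaging \eqref{scal}.
\end{proof}

From now on we use the variables $X=\eps(L/L_\delta)x$ and
$\Lambda=\lambda/(b\eps^3)$, in which the period is exactly $L$, and $\xi$
denotes the Bloch parameter with respect to $X$. Inserting Proposition
\ref{exist} into \eqref{scalar} and \eqref{Pexp} gives the following.

\begin{corollary}\label{scaled}
For $|\lambda|\le\lambda_0$ the spectral problem is
\begin{equation}\label{red}
w'''-\tfrac12Q''(z)w'+\Lambda w
=\delta\big(\Lambda w'-12\nu(z_*-z)w''+fw'\big)+\sum_{j=0}^2R_j\,\partial_X^jw,
\end{equation}
with $w(X+L)=e^{i\xi L}w(X)$. Here $f$ is a fixed odd periodic function, and
\[
|R_2|\le C\delta^2(1+|\Lambda|),\quad
|R_1|\le C(\delta^2+\delta^3|\Lambda|+\delta^4|\Lambda|^2),\quad
|R_0|\le C(\delta^2|\Lambda|+\delta^3|\Lambda|^2).
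\]
\end{corollary}

\section{Stability with respect to high frequency perturbations}\label{s3}

\subsection{Boundedness of unstable eigenvalues}

\begin{lemma}\label{hf}
There is $R>0$ such that, for small $\delta$, all spectrum of $\cL$ in
$\{\Re\lambda\ge0\}$ satisfies $|\Lambda|\le R$.
\end{lemma}

\begin{proof}
Let $\cL^0$ be the constant-coefficient operator at the base point. It is
sectorial, and by (A) its spectrum meets $\{\Re\lambda\ge0\}$ only at $0$. So
for any $\lambda_1>0$ its resolvent is bounded from $L^2$ to $H^1$, uniformly on
$\{\Re\lambda\ge0,\ |\lambda|\ge\lambda_1\}$. Since $\cL-\cL^0=O(\eps^2)$ from
$H^1$ to $L^2$, a Neumann series shows that $\cL$ has no spectrum in this set
for small $\eps$.

It remains to consider $k:=|\Lambda|^{1/3}$ with $k\ge\eta^{-1}$ and
$\delta k\le\eta$, where $\eta$ is a small constant. The constants below do not
depend on $\eta$. Suppose that $w$ is a Bloch solution of \eqref{red} with
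$\Re\Lambda\ge0$ and $\|w\|^2:=\av{|w|^2}=1$. By conjugation we may assume
$\Im\Lambda\ge0$. Corollary \ref{scaled} gives
\[
\|w'''+\Lambda w\|\le C\eta\big(k^3+k^2\|w'\|+k\|w''\|\big).
\]
By interpolation, $\|\partial_X^jw\|\le Ck^j$ for $j\le3$. Writing
$w=\sum w_ne^{ik_nX}$ with $k_n=\xi+2\pi n/L$, we deduce
\[
\sum|\Lambda-ik_n^3|^2|w_n|^2\le C\eta^2k^6 .
\]
Hence $\Re\Lambda\le C\eta k^3$, and so $|\Lambda-ik^3|\le C\eta k^3$. Because
$|k^3-k_n^3|\ge\frac34k^2|k-k_n|$, it follows that $\|w'-ikw\|\le C\eta k$.

Multiply \eqref{red} by $\bar w'$, average, and take imaginary parts. The first
two terms on the left contribute nothing, and $\av{w\bar w'}$ is purely
imaginary. We obtain
\[
-\Re\Lambda\;\Im\av{w'\bar w}=\delta\,\Im\Lambda\,\|w'\|^2
+O\big(\delta k^3+\delta^2k^6+\delta^3k^7+\delta^4k^8\big).
\]
That is, $-\Re\Lambda\cdot k(1+O(\eta))=\delta k^5(1+O(\eta))$. For small $\eta$
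this contradicts $\Re\Lambda\ge0$. We fix such an $\eta$, take $R=\eta^{-3}$,
and choose $\lambda_1\le\lambda_0$ so small that $|\lambda|\le\lambda_1$ implies
$\delta k\le\eta$.
\end{proof}

\subsection{Expansion of the Evans function}

Let $\mathcal R(\Lambda,\delta)$ be the monodromy matrix of \eqref{red}, and let
\[
E(\Lambda,\xi,\delta)=\det\big(\mathcal R(\Lambda,\delta)-e^{i\xi L}\big).
\]
This function is holomorphic in $(\Lambda,\xi)$ and satisfies
$E(\bar\Lambda,-\bar\xi,\delta)=\overline{E(\Lambda,\xi,\delta)}$. By Corollary
\ref{scaled},
\begin{equation}\label{Eexp}
E=E_0+\delta E_1+O(\delta^2)
\end{equation}
uniformly on compact sets. At $\delta=0$, the derivative of \eqref{red} is the
eigenvalue problem for KdV linearized about a cnoidal wave. The $L^2(\R)$
spectrum of that problem is the imaginary axis \cite{Sp,BD}. Hence, for real
$\xi$, all zeros of $E_0$ are purely imaginary.

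We need some elementary facts about moments. Put $M_j=\av{z^j}$. Averaging
$z''$, $(zz')'$ and $(z^2z')'$ gives
\begin{equation}\label{mom}
\begin{gathered}
3M_2=m+2DM,\qquad 5M_3=3mM+4DM_2,\qquad 7z_*S=8mM_2+4DM_3,\\
S=mM+M_3=\tfrac8{15}(1+m+m^2)M+\tfrac4{15}mD .
\end{gathered}
\end{equation}
Since $M_2<M$, the first identity implies
\begin{equation}\label{hyp}
(1+2m)M>m .
\end{equation}
Let
\[
\Sigma=[-m,0]\cup[1,\infty),\qquad (s_1^0,s_2^0,s_3^0)=(-m,0,1),\qquad
v_j=\frac{Q'(s_j^0)}{M-s_j^0}.
\]
Explicitly, $v_1<0$, $v_2=4m/M$ and $v_3=4(1+m)/(1-M)$. By \eqref{hyp},
$v_1<v_2<v_3$.

\begin{lemma}\label{kdv}
For real $\xi$, the zeros $\Lambda\ne0$ of $E_0(\cdot,\xi)$ are simple. They are
given by
\[
\Lambda=8iy,\qquad \xi\equiv2y\av{(s-z)^{-1}}\ \ \Big(\mathrm{mod}\ \frac{2\pi}L\Big),
\qquad 4y^2=-Q(s),\qquad s\in\operatorname{int}\Sigma .
\]
Moreover, $E_0(0,\xi)=0$ only if $\xi\equiv0$. Near the origin, $E_0$ is a
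nonvanishing multiple of $\prod_{j=1}^3(\Lambda-i\varpi_j(\xi))$. Here
$\varpi_j$ is real analytic and odd, $\varpi_j'(0)=v_j$, and $s\to s_j^0$ on the
$j$th branch as $\xi\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Floquet solutions.} We use the squared Lam\'e eigenfunctions, as
in \cite{Sp,BD}. For $s\notin[0,1]$ and $4y^2=-Q(s)$, put
\begin{equation}\label{w}
w=(s-z)\,\mathsf e,\qquad \mathsf e=\exp\int_0^X\frac{2iy}{s-z}.
\end{equation}
Then
\begin{equation}\label{wder}
w'=(2iy-z')\mathsf e,\qquad w''=\Big(-z''+\frac{2iy(2iy-z')}{s-z}\Big)\mathsf e .
\end{equation}
Using $z'^2+4y^2=Q(z)-Q(s)$, one checks that
\[
w'''-\tfrac12Q''(z)w'+8iyw=0,\qquad (\sqrt w)''=(D-2z-s)\sqrt w .
\]
The second equation is a Hill equation, so $w$ is unbounded if $s$ is not real.

By symmetry it suffices to consider $y>0$. The three roots $s_j$ of
$Q(s)=-4y^2$ then lie outside $[0,1]$. When they are distinct, the Wronskian of
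the three solutions \eqref{w} at $X=0$ is a nonzero multiple of the Vandermonde
determinant of the numbers $1/(s_j-1)$. Thus
\begin{equation}\label{prod}
E_0=\prod_{j=1}^3\big(e^{i\xi_jL}-e^{i\xi L}\big),\qquad
\xi_j=2y\av{(s_j-z)^{-1}} .
\end{equation}
By continuity this formula persists at a double root.

\emph{Step 2: the exponents.} Taylor expansion of $Q$ about $s$ gives
\[
\Big(\frac{z'}{s-z}\Big)'=\frac{Q(s)}{(s-z)^2}-\frac{Q'(s)}{2(s-z)}-2(s-z).
\]
Averaging this identity, we find that along the curve $4y^2=-Q(s)$,
\begin{equation}\label{dxi}
\frac{d\xi_j}{ds}=\frac{s_j-M}{y},\qquad
\frac{d\xi_j}{dy}=\frac{8(M-s_j)}{Q'(s_j)} .
\end{equation}
Put $K=2\pi/L$. As $y\downarrow0$ we have $s_j\to s_j^0$. Near its extrema,
$z\sim m(X-L/2)^2$ and $1-z\sim(1+m)X^2$. Inserting these in \eqref{prod} gives
$(\xi_1,\xi_2,\xi_3)\to(0,-K,K)$. Therefore $E_0(0,\xi)=(1-e^{i\xi L})^3$. By
\eqref{dxi}, $\xi_j(y)-\xi_j(0+)$ extends to an odd analytic function with
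derivative $8/v_j$ at $y=0$. This proves the assertions about $\Lambda=0$.

\emph{Step 3: simplicity.} We show that distinct real roots have distinct
multipliers. Suppose that all three roots are real, so that
$-m<s_1\le s_2<0<1<s_3$. By \eqref{dxi},
\[
-K<\xi_2\le\xi_1<0,\qquad \xi_3>K,
\]
and $\xi_1=\xi_2$ only if $s_1=s_2$. While $s_1<s_2$, \eqref{dxi} shows that
$d(\xi_3-\xi_2)/dy$ has the sign of
\[
(s_3-M)(s_2-s_1)-(M-s_2)(s_3-s_1)=3s_1^2-3(D-M)s_1-DM-2m .
\]
Here we used $\sum s_j=D$ and $\sum_{i<j}s_is_j=-m$. The right side is convex in
$s_1$. It is negative at $s_1=0$, and at $s_1=-m$ it equals $m-(1+2m)M<0$. So it
is negative on $[-m,0]$, and $\xi_3-\xi_2$ decreases from $2K$. Consequently
\[
K<\xi_3-\xi_1\le\xi_3-\xi_2<2K,
\]
and no two exponents belonging to distinct roots agree modulo $K$.

At a zero of $E_0$ that corresponds to a simple root $s_j$, exactly one factor
in \eqref{prod} vanishes. It does so to first order in $y$, by \eqref{dxi}. At
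the double root $s_c$, reached at $y=y_c$, two factors vanish. Since
$d\xi_j/ds\ne0$, their product is asymptotic to a nonzero multiple of
$(s_1-s_c)(s_2-s_c)$, and hence of $y-y_c$. This zero is simple as well.
\end{proof}

\subsection{Expansion of eigenvalues}

Define the quadratic polynomial $T$ and the cubic polynomial $G$ by
\begin{equation}\label{G}
\begin{aligned}
T(s,z)&=4s^2+4(z-D)s-2(m+z^2),\\
G(s)&=Q(s)-S+3\nu\av{(z_*-z)T(s,z)} .
\end{aligned}
\end{equation}

\begin{proposition}\label{first}
Each zero $\Lambda_0=8iy\neq0$ in Lemma \ref{kdv} continues, at fixed $\xi$, to
a zero of $E$ of the form
\[
\Lambda_0+\delta\Lambda_1(s)+O(\delta^2),\qquad \Lambda_1(s)=\frac{4G(s)}{s-M}\in\R .
\]
On a compact subset of $\C\times[-\pi/L,\pi/L]$ that does not contain $(0,0)$,
all zeros of $E$ arise in this way for small $\delta$, and the remainder is
uniform.
\end{proposition}

\begin{proof}
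The existence and uniformity of the expansion follow from \eqref{Eexp}, the
simplicity in Lemma \ref{kdv}, and compactness. The perturbed eigenfunction is
$w+O(\delta)$, with $w$ as in \eqref{w}. Since $\Lambda_0$ is imaginary,
integration by parts shows that
\[
\av{(\varphi'''-\tfrac12Q''(z)\varphi'+\Lambda_0\varphi)\,\bar w'}=0
\]
for every $\varphi$ with the same Bloch parameter. Testing \eqref{red} against
$\bar w'$ therefore gives
\[
\Lambda_1\av{w\bar w'}=\Lambda_0\av{|w'|^2}-12\nu\av{(z_*-z)w''\bar w'}+\av{f|w'|^2}.
\]
By \eqref{wder},
\begin{gather*}
\av{w\bar w'}=-2iy(s-M),\qquad |w'|^2=Q(z)-Q(s),\\
w''\bar w'=z'z''+2iy\Big(\tfrac12Q'(z)-\frac{Q(s)-Q(z)}{s-z}\Big)=z'z''+2iy\,T(s,z).
\end{gather*}
The terms containing $f$ and $z'z''$ are odd and average to zero. Dividing by
$-2iy(s-M)$ gives the formula.
\end{proof}

The natural stability condition is thus $\Lambda_1<0$ on $\Sigma$, that is,
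\begin{equation}\tag{S}\label{Scond}
G>0\ \text{ on }[-m,0],\qquad G<0\ \text{ on }[1,\infty).
\end{equation}

\section{Spectrum at the origin and modulation equations}\label{s4}

\subsection{The three critical roots}

Proposition \ref{first} gives no information when $|\xi|\lesssim\delta$. In
\cite{JNRZ} the corresponding neighborhood of the origin is divided into three
sectors according to the size of $\delta/|\xi|$. We put the noncrossing argument
of \cite{JNRZ} in a partial-fraction form, which treats all sectors at once.

\begin{proposition}\label{origin}
Suppose that $\Lambda_1(s_j^0)<0$ for $j=1,2,3$. There is a neighborhood of
$(\Lambda,\xi)=(0,0)$, independent of $\delta$, in which the following holds for
all small $\delta>0$. For real $\xi\neq0$, the zeros of $E$ satisfy
\begin{equation}\label{lowbd}
\Re\Lambda\le-\vartheta\,\frac{\delta\xi^2}{(\delta+|\xi|)^2}.
\end{equation}
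For $\xi=0$, they consist of a double zero at $\Lambda=0$ and one negative zero.
The two zeros that emerge from $0$ have the form $ia_j\xi+O(\xi^2)$, with
\begin{equation}\label{sub}
v_1<a_1<v_2<a_2<v_3 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{kdv} and Rouch\'e's theorem, $E(\cdot,\xi,\delta)$ has exactly
three zeros in a fixed small disc when $\xi\in\C$ and $\delta$ are small. Their
power sums are contour integrals of $\Lambda^k\partial_\Lambda E/E$. By
\eqref{Eexp}, the monic cubic with these roots is therefore
\[
\mathcal P=\prod_{j=1}^3(\Lambda-i\varpi_j(\xi))+\delta\mathcal P_1(\Lambda,\xi,\delta).
\]
Here $\mathcal P_1$ has degree at most two in $\Lambda$, is holomorphic in
$\xi$, and equals $\mathcal P_1|_{\delta=0}+O(\delta)$.

At $\Lambda=0$, both $w=1$ and $w=q$ are periodic solutions of \eqref{red}. So
$\mathcal R(0,\delta)-I$ has rank at most one, and $E$ vanishes to second order
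at $(0,0)$. The same is then true of $\mathcal P$ and $\mathcal P_1$. Since the
$v_j$ are distinct, the functions
\[
r_j(\xi,\delta)=-\frac{\mathcal P_1(i\varpi_j(\xi),\xi,\delta)}
{\prod_{k\ne j}\big(i\varpi_j(\xi)-i\varpi_k(\xi)\big)}
\]
are holomorphic near $\xi=0$, and they equal $r_j(\xi,0)+O(\delta)$ uniformly.
By Lagrange interpolation,
\begin{equation}\label{P}
\mathcal P=\prod_j(\Lambda-i\varpi_j)-\delta\sum_jr_j\prod_{k\ne j}(\Lambda-i\varpi_k).
\end{equation}
For fixed real $\xi\ne0$, the roots of \eqref{P} are
$i\varpi_j+\delta r_j(\xi,0)+O(\delta^2)$. Comparing with Proposition
\ref{first} and letting $\xi\to0$ gives $r_j(0,0)=\Lambda_1(s_j^0)<0$. The
conjugation symmetry of $E$ gives $r_j(-\xi,\delta)=\overline{r_j(\xi,\delta)}$
for real $\xi$. Hence, for small real $\xi$ and small $\delta$,
\[
\Re r_j\le-\vartheta,\qquad |\Im r_j|\le C|\xi| .
\]

Let $\xi\ne0$ be real and let $\Lambda$ be a root. Since $r_j\ne0$, we have
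$\Lambda\neq i\varpi_j$, and
\begin{equation}\label{pf}
1=\delta\sum_{j=1}^3\frac{r_j}{\Lambda-i\varpi_j}.
\end{equation}
Put $\varrho=\min_j|\Lambda-i\varpi_j|$. The two poles other than the nearest
one are at distance at least $\vartheta|\xi|$ from $\Lambda$. So \eqref{pf}
gives $\vartheta\delta/\varrho\le1+C\delta/|\xi|$, that is,
\[
\varrho\ge\vartheta\,\frac{\delta|\xi|}{\delta+|\xi|}.
\]
Taking the real part of \eqref{pf}, we get
\[
1\le\frac{C\delta\max(-\Re\Lambda,0)}{\varrho^2}+\frac{C\delta|\xi|}{\varrho}.
\]
The last term is at most $C(\delta+|\xi|)\le\frac12$. Thus
$-\Re\Lambda\ge\vartheta\varrho^2/\delta$, which implies \eqref{lowbd}.

At $\xi=0$, \eqref{P} reduces to
$\Lambda^2\big(\Lambda-\delta\sum r_j(0,\delta)\big)$, with each $r_j(0,\delta)$
real and negative. Finally, fix $\delta$, set $\Lambda=ia\xi$ in \eqref{P},
divide by $\xi^2$, and let $\xi\to0$. We obtain
\begin{equation}\label{relaxed}
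\sum_jr_j(0,\delta)\prod_{k\ne j}(a-v_k)=0 .
\end{equation}
This quadratic alternates in sign at $v_1,v_2,v_3$, so it has two simple real
roots satisfying \eqref{sub}. The implicit function theorem gives the expansion
of the two zeros.
\end{proof}

\begin{corollary}\label{crit}
If \eqref{Scond} holds, then $A_{m,\eps}$ is diffusively spectrally stable for
small $\eps$. If $\Lambda_1(s)>0$ for some $s\in\Sigma$, then $\cL$ has spectrum
in $\{\Re\lambda>0\}$ for small $\eps$.
\end{corollary}

\begin{proof}
Assume \eqref{Scond}. Lemma \ref{hf} and Propositions \ref{first} and
\ref{origin} show that the only Bloch eigenvalue with $\Re\lambda\ge0$ is
$\lambda=0$ at $\xi=0$. This gives (D1). Proposition \ref{origin} gives (D3) and
(H), and it gives (D2) near $(\lambda,\xi)=(0,0)$. Elsewhere (D2) follows by
compactness, since the spectra of the $\cL_\xi$ lie in a fixed sector. For the
second assertion, by continuity we may take $s$ in the interior of $\Sigma$, and
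Proposition \ref{first} applies.
\end{proof}

\subsection{Relation with Whitham's equations}

The following interpretation is not needed in the proofs. The $v_j$ are, up to
sign, the characteristic speeds of the three Whitham equations for KdV. For
$\delta>0$ only two slowly varying quantities are conserved, namely the wave
numbers of the carrier and of the envelope. Their characteristic speeds
correspond in the same way to the $a_j$. The third Whitham mode relaxes at the
rate $\delta|\sum r_j|$. Thus \eqref{sub} is the subcharacteristic condition of
\cite{NR,JNRZ}. By \eqref{relaxed}, this condition and the positivity of the
relaxation rate follow from \eqref{Scond} at the three endpoints of $\Sigma$.

\subsection{Verification of the stability conditions}

Put $W=z_*-M$. By \eqref{G} and \eqref{mom},
\begin{equation}\label{Gex}
G(s)=Q(s)-S+6\nu\Big(2Ws^2+2(z_*M-M_2-DW)s+S-z_*(m+M_2)\Big).
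\end{equation}
We shall use the bounds
\begin{equation}\label{cheb}
M<\tfrac12<z_*<\tfrac47 .
\end{equation}
To see these, note that $M$ and $z_*$ are the means on $(0,1)$ of densities
proportional to $Q^{-1/2}$ and $Q^{1/2}$. These are symmetric densities
multiplied by the decreasing factor $(z+m)^{-1/2}$ and the increasing factor
$(z+m)^{1/2}$, respectively. This gives the first two inequalities. Also,
$Q^{1/2}$ is proportional to $z\sqrt{1-z}$, whose mean is $4/7$, times the
decreasing factor $\sqrt{1+m/z}$. This gives the third. The same formulas show
that $M\to0$ and $z_*\to4/7$ as $m\to0$.

\begin{lemma}\label{good}
If $7/12<\nu<1$, there is $m\in(0,1/100)$ for which $3\nu W=1$ and
\eqref{Scond} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $m$.} We have $M+m=I_1/I_0$, where
\[
I_1=\int_0^1\sqrt{\frac{z+m}{z(1-z)}}\,dz\ge2,\qquad
I_0=\int_0^1\frac{dz}{\sqrt{z(1-z)(z+m)}}
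=\frac{\pi}{\operatorname{AGM}(\sqrt{1+m},\sqrt m)} .
\]
The last identity is Gauss's formula for the arithmetic-geometric mean. Two
steps of its iteration give
$\operatorname{AGM}(x,y)\ge\big(\frac{x+y}2\sqrt{xy}\big)^{1/2}$, which here is
at least $2^{-1/2}m^{1/8}$. Hence
\[
M\ge0.45\,m^{1/8}-m .
\]
For $m\le1/100$ this implies $M^2>4m$. At $m=1/100$ it gives $M>0.24>5/21$, so
that $W<1/3$ and $3\nu W<1$. As $m\to0$, we have $3\nu W\to12\nu/7>1$. We can
therefore fix $m\in(0,1/100)$ with $3\nu W=1$. For this $m$ we have $W>1/3$,
and so
\begin{equation}\label{bds}
M<\tfrac5{21},\qquad M^2>4m,\qquad \tfrac8{15}M\le S\le0.54\,M+\tfrac4{15}m .
\end{equation}

\emph{Step 2: reduction to two points.} With $6\nu=2/W$, formula \eqref{Gex}
becomes
\[
G(s)=-4(s+m)(s-1)^2+4m-4Bs+G(0),
\]
where
\[
WB=M_2-z_*M,\qquad WG(0)=(2-W)S-2z_*(m+M_2).
\]
By \eqref{mom} and \eqref{cheb}, $WB>\frac13m(1-2M)+\frac2{21}M>0$. Hence
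$G(s)\le G(1)$ for $s\ge1$. Also
\[
G'(s)=-12s^2+8(2-m)s+4(2m-1-B)<0\qquad\text{for }s\le0 .
\]
So it suffices to prove that $G(0)>0>G(1)$.

\emph{Step 3: the two signs.} Use $z_*<4/7$, $m+M_2\le\frac43m+\frac23M$ and
\eqref{bds}. This gives
\[
WG(0)>\big(\tfrac{10}7+M\big)\tfrac8{15}M-\tfrac87\big(\tfrac43m+\tfrac23M\big)
=\tfrac8{15}M^2-\tfrac{32}{21}m>0 .
\]
Next,
\[
WG(1)=4m(z_*-M)-4(M_2-z_*M)+(2+M-z_*)S-2z_*(m+M_2).
\]
As a function of $z_*$, this expression has slope $2m+4M-S-2M_2>0$. We may
therefore bound it from above by setting $z_*=4/7$. Using \eqref{mom} and
\eqref{bds}, we get
\[
WG(1)<-\tfrac47m(1+M)-\tfrac87M+\big(\tfrac{10}7+M\big)S
<\big(\tfrac49-\tfrac47\big)m+\big(\tfrac9{10}-\tfrac87\big)M<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{bad}
Let $m>0$. If $\nu\le0$, then $G(-m)<0$. If $0<\nu\le7/12$, then $G(0)<0$.
\end{lemma}

\begin{proof}
We have $T(-m,z)=-\frac12Q(z)\varphi(z)$, where
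\[
\varphi(z)=\frac1{1-z}+\frac1{z+m}-\frac1z
\]
is increasing on $(0,1)$. Since $\av{(z-z_*)Q(z)}=0$,
\[
\av{(z_*-z)T(-m,z)}=\tfrac12\av{(z-z_*)(\varphi(z)-\varphi(z_*))Q(z)}>0 .
\]
So $G(-m)\le-S<0$ if $\nu\le0$.

For the second assertion, \eqref{Gex} gives
$G(0)=-S+6\nu\big(S-z_*(m+M_2)\big)$. It therefore suffices to prove
\begin{equation}\label{57}
7z_*(m+M_2)>5S .
\end{equation}
Suppose first that $m\ge1$. Then $M_2<m/2$, and so
\[
S=mM+M_3<\tfrac12m+M_2<\tfrac23(m+M_2).
\]
Together with $z_*>1/2$, this gives \eqref{57}.

Suppose now that $m\le1$. Eliminating $M_2$ and $M_3$ by \eqref{mom}, we find
\[
7z_*S=\tfrac4{15}\big(10m^2+4mD^2+(29mD+8D^3)M\big),
\]
and then
\[
7z_*S(m+M_2)-5S^2=\tfrac{8m}{45}\,\Theta(M),
\]
where
\[
\Theta(t)=(20m+6D^2)m+(12D^2+44m)Dt-(19D^2+72m)t^2 .
\]
The function $\Theta$ is concave, $\Theta(0)>0$, and
$\Theta(\frac12)=\frac14(5+6m-3m^2)>0$. Since $0<M<\frac12$, \eqref{57} follows.
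\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and the expansion of $q$ follow from Proposition \ref{exist} and
\eqref{scal}.

If $\sigma<5/12$, then $7/12<\nu<1$. For the value of $m$ given by Lemma
\ref{good}, condition \eqref{Scond} holds, and the bracket in \eqref{qbar}
equals $12M+4m>0$. Both properties persist for nearby $m$, because the leading
coefficient of $G$ is always $-4$. Corollary \ref{crit} gives (i).

If $\sigma\ge5/12$, then $\nu\le7/12$. By Lemma \ref{bad}, either
$\Lambda_1(-m)>0$ or $\Lambda_1(0)>0$. Corollary \ref{crit} gives (ii).
\end{proof}

\section{Nonlinear stability}\label{s5}

We prove Theorem \ref{nonlin} by the modulation scheme of Johnson and Zumbrun
\cite{JZ}, with two phases in place of one. We return to the variables of
\eqref{Zeq}, and identify $r+iw$ with $(r,w)$.

\emph{Linear estimates.} For small $\xi$, let $\Pi_\xi$ be the spectral
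projection of $\cL_\xi$ onto its two critical eigenvalues. Its range has the
analytic basis $\Phi_1(\xi)=-\Pi_\xi(\rho',q)$, $\Phi_2(\xi)=\Pi_\xi(0,1)$. Let
$\tilde\Phi_j(\xi)$ be the dual basis, and let $\mathbf M(\xi)$ be the matrix of
$\cL_\xi$ in this basis. Then $\mathbf M(0)=0$. By (H), $\mathbf M(\xi)/\xi$ has
distinct eigenvalues at $\xi=0$. Hence (D2) gives
$|e^{t\mathbf M(\xi)}|\le Ce^{-\vartheta\xi^2t}$.

Write the Bloch decomposition as $f=\int e^{i\xi x}\check f(\xi,x)\,d\xi$. Let
$\chi_0$ be an even cutoff near $\xi=0$. Let $\chi_1$ be smooth, with $\chi_1=0$
for $t\le1$ and $\chi_1=1$ for $t\ge2$. Define
\[
\mathcal K(t)f=\chi_1(t)\int e^{i\xi x}\chi_0(\xi)\,e^{t\mathbf M(\xi)}
\big(\av{\check f(\xi),\tilde\Phi_j(\xi)}\big)_{j=1,2}\,d\xi,
\]
\[
\mathcal S(t)f=e^{t\cL}f-\sum_j\Phi_j(0)\,(\mathcal K(t)f)_j .
\]
These operators preserve real vector-valued functions, and the inner products in
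$\mathcal K$ are bounded by $C\|f\|_{L^1}$. Each derivative $\partial_x$ or
$\partial_t$ of $\mathcal K$ produces a factor $O(\xi)$ for $t\ge2$, and so does
the difference $\Phi_j(\xi)-\Phi_j(0)$. The remaining part of the analytic
semigroup decays exponentially, by (D1)--(D3). Parseval's identity therefore
gives
\begin{equation}\label{lin}
\begin{aligned}
\|\mathcal K(t)f\|_{L^2}&\le C(1+t)^{-1/4}\|f\|_{L^1},\\
\|\nabla_{x,t}\mathcal K(t)f\|_{H^3}+\|\mathcal S(t)f\|_{L^2}
&\le C(1+t)^{-3/4}\|f\|_{L^1\cap L^2}.
\end{aligned}
\end{equation}

\emph{Perturbation equation.} Let $\mathcal Z$ solve \eqref{Zeq} with data
$Z+V_0$. The equation for $\mathcal Z-Z$ is semilinear parabolic. Its $H^3$
solution is smooth for $t>0$ and persists as long as its $H^2$ norm stays
bounded. Given $\Gamma=(\psi,\phi)$, define $v$ by
\[
\hat Z(x,t):=\mathcal Z(x+\psi(x,t),t)=Z(x)+i\phi(x,t)+v(x,t).
\]
With $\mathcal J=(1+\psi_x)^{-1}$,
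\[
\hat Z_t=(c+\psi_t)\mathcal J\hat Z_x
+(1+i\alpha)\big(\mathcal J(\mathcal J\hat Z_x)_x+\mathcal J^2\hat Z_x^2\big)
+g+i\Omega-(1+i\beta)e^{2\Re\hat Z}.
\]
Collecting the linear terms and using $\cL Z'=0$, we obtain
\begin{equation}\label{pert}
(\partial_t-\cL)(v+i\phi-\psi Z')=N .
\end{equation}
Here $N$ is a smooth function of $(v,v_x,v_{xx},\Gamma_x,\Gamma_{xx},\psi_t)$,
with periodic coefficients, that vanishes to second order. It contains $v_{xx}$
only through the term $(1+i\alpha)(\mathcal J^2-1)v_{xx}$.

We define $\Gamma$ by
\[
\Gamma(t)=\mathcal K(t)V_0+\int_0^t\mathcal K(t-t')N(t')\,dt' .
\]
Since $\mathcal K(t)=0$ for $t\le1$, this determines $\Gamma$ successively on
unit time intervals, as long as $\mathcal Z$ exists and $|\psi_x|\le1/2$.
Duhamel's formula for \eqref{pert} then gives
\[
v(t)=\mathcal S(t)V_0+\int_0^t\mathcal S(t-t')N(t')\,dt' .
\]

\emph{Iteration.} Let
\[
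\zeta(t)=\sup_{t'\le t}\,(1+t')^{3/4}
\big(\|v(t')\|_{H^2}+\|\nabla_{x,t}\Gamma(t')\|_{H^3}\big).
\]
While $\zeta$ is small, $\|N\|_{L^1\cap L^2}\le C\zeta^2(1+t)^{-3/2}$. By
\eqref{lin},
\begin{equation}\label{low}
\begin{aligned}
\|v\|_{L^2}+\|\nabla_{x,t}\Gamma\|_{H^3}&\le C(E_*+\zeta^2)(1+t)^{-3/4},\\
\|\Gamma\|_{L^2}&\le C(E_*+\zeta^2)(1+t)^{-1/4}.
\end{aligned}
\end{equation}
In \eqref{pert}, only derivatives of $\Gamma$ occur, because $i$ and $Z'$ lie in
the kernel of $\cL$. Moreover,
$\|N\|_{H^1}\le C\zeta\big(\|v\|_{H^3}+\|\nabla_{x,t}\Gamma\|_{H^3}\big)$. The
$H^2$ energy estimate for \eqref{pert} has the dissipation
$2\|v_x\|_{H^2}^2$, which absorbs the top-order contribution of $N$ when $\zeta$
is small. After interpolation, it yields
\[
\frac d{dt}\|v\|_{H^2}^2\le-\|v\|_{H^2}^2
+C\big(\|v\|_{L^2}^2+\|\nabla_{x,t}\Gamma\|_{H^3}^2\big).
\]
Combining this with \eqref{low}, we get $\zeta\le C(E_*+\zeta^2)$. Since $\zeta$
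is continuous and $\zeta(0)\le E_*$, it follows that $\zeta\le2CE_*$ throughout
the interval of existence when $E_*$ is small.

Finally,
\[
(\mathcal Z-Z)(x+\psi,t)=v+i\phi+Z(x)-Z(x+\psi)
\]
is bounded in $H^2$, so the solution is global. By \eqref{low} and the
inequality $\|\Gamma\|_{L^\infty}^2\le C\|\Gamma\|_{L^2}\|\Gamma_x\|_{L^2}$,
this difference is bounded in $L^\infty$ by $CE_*(1+t)^{-1/2}$. This proves
Theorem \ref{nonlin}.\qed

\end{document}
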